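# A quasi-polynomial bound on the thermalization time of disordered lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattices whose normal modes are all localized are expected to thermalize more slowly than any power of the nonlinearity strength $g$. At fixed harmonic coupling, this has been proved unconditionally only for fluctuations about equilibrium, and with no rate. In this Letter we prove that in the $\phi_4$ chain with random masses, the distribution of energy among the modes stays frozen up to the time $\exp[c\ln^2(1/g)/\ln\ln(1/g)]$. The result holds at every disorder strength and uniformly in the thermodynamic limit. It covers all initial states that obey a mild moment bound, however far they are from equipartition. Its basis is a sharp bound on multi-wave quasi-resonances: in a segment of $L$ particles, the smallest nontrivial detuning of at most $n$ waves is $L^{-\Theta(n)}$, even when $n$ grows as a small power of $L$.

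---

Statistical mechanics assumes that a weak nonlinearity suffices to share the energy of a lattice equally among its normal modes. How long this takes has been debated since the Fermi-Pasta-Ulam-Tsingou (FPUT) experiment [1]. Wave turbulence theory attributes the exchange of energy to multi-wave resonances, and for many large lattices it predicts a thermalization time $T_{\rm eq}\propto g^{-2}$ [2–4].

Lin, Fu, Wang, Zhang, and Zhao [5] extended this picture to quasi-resonances and proposed two universality classes (see also Ref. [6]). Lattices with extended modes follow the $g^{-2}$ law. In lattices with only localized modes, the low-order resonance networks disconnect one after another, and the exponent of $T_{\rm eq}$ increases as $g$ decreases. Their evidence is a kinetic argument together with simulations of the $\phi_4$ chain with random masses, which reach the 8-wave regime.

The closest rigorous result is due to De Roeck, Huveneers, and Prośniak [7], who studied the same chain with random pinning. They proved that in the Gibbs state, mode energies remain correlated for a time $g^{-n}$, for each fixed $n$. Times of the form $\exp(c\ln^2\epsilon/\ln|\ln\epsilon|)$ are known for wave packets of the nonlinear Schrödinger chain, but there the harmonic coupling must also be of size $\epsilon$ [8,9]. A related wave-packet bound holds for chains with no harmonic coupling [10].

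However, two gaps separate these results from the thermalization problem. First, Ref. [7] does not track the dependence on $n$, so it gives no rate. Second, thermalization starts away from equilibrium. The nonequilibrium theorem of Ref. [7] assumes moment bounds on the solution at all later times, and proving such bounds is identified there as the difficulty.

This Letter closes both gaps. We bound quasi-resonances of all orders up to a constant times $\ln(1/g)/\ln\ln(1/g)$, and we show that energy cannot accumulate locally while these bounds are in use. Complete proofs are given in parts I–IV of the Supplemental Material (SM).

We consider the model of Ref. [5] on a ring of $N$ particles. After rescaling by the energy density, $H=\sum_jh_j$ with

$$
h_j=\frac{p_j^2}{2m_j}+\frac12(q_{j+1}-q_j)^2+\frac b2q_j^2+\frac g4q_j^4. \tag{1}
$$

The masses are independent and uniform in $[1-\delta m,1+\delta m]$. The parameters $b>0$ and $0<\delta m<1$ are fixed but arbitrary. Let $\psi_k$ be the harmonic modes, with frequencies $\omega_k$ and normalization $\sum_jm_j\psi_k(j)^2=1$. The mode energies are

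$$
E_k=\tfrac12(P_k^2+\omega_k^2Q_k^2),\qquad P_k=\sum_j\psi_k(j)p_j,\qquad Q_k=\sum_jm_j\psi_k(j)q_j. \tag{2}
$$

We call an initial state *admissible* if

$$
\frac1N\sum_j\exp\big(h_j^{1/5}\big)\le\frac1g. \tag{3}
$$

For small $g$, this includes all states with bounded site energies. By Markov's inequality it also includes, with probability $1-O(g)$, any random state in which $\exp(h_j^{1/5})$ has uniformly bounded mean.

**Theorem 1.** *There are $c,g_0>0$, depending only on $b$ and $\delta m$, with the following property. Let $0<g<g_0$ and $N\ge1/g$. With probability at least $1-g^c$ over the masses, every admissible initial state satisfies*

$$
\frac1N\sum_k|E_k(t)-E_k(0)|\le g^c\qquad\text{for all }|t|\le T_g=\exp\!\left[\frac{c\ln^2(1/g)}{\ln\ln(1/g)}\right]. \tag{4}
$$

There is no average over phases and no assumption about later times. The theorem also holds with random pinning in place of random masses, as explained at the end of the SM.

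Our approach starts from the quasi-resonance condition. A process involving at most $n$ waves has a detuning $\nu\cdot\omega=\sum_k\nu_k\omega_k$, where the $\nu_k$ are integers and $|\nu|=\sum_k|\nu_k|\le n$. It is quasi-resonant when $|\nu\cdot\omega|$ is below the frequency broadening $\Omega$. Since only nearby localized modes interact appreciably, it suffices to examine a short segment.

**Theorem 2.** *There are constants $C$ and $X_0$ with the following property. Let $X\ge X_0$, $L\ge\ln^3X$, $n\ge1$, and $L^n\le X$. With probability at least $1-1/X$, the frequencies of a segment of $L$ particles with fixed ends satisfy*

$$
|\nu\cdot\omega|\ge X^{-C}\qquad\text{for all integer vectors with }0<|\nu|\le n. \tag{5}
$$

This bound is optimal up to the value of $C$. Take $L$ large, $n\le L^{1/3}/\ln L$ even, and $X=L^n$. Then Eq. (5) gives the lower bound $L^{-Cn}$. Conversely, the $\binom L{n/2}\ge L^{n/3}$ sums of $n/2$ distinct frequencies lie in an interval of length $Cn$, so two of them differ by at most $CnL^{-n/3}$. In this range, quasi-resonances of width $\Omega$ therefore first appear at an order comparable to $\ln(1/\Omega)/\ln L$.

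To prove Theorem 2 we show that every detuning is sensitive to some mass, a strategy used for pairs of eigenvalues by Klopp [11]. First-order perturbation theory gives

$$
\frac{\partial(\nu\cdot\omega)}{\partial m_y}=-\frac12\sum_k\nu_k\omega_k\psi_k(y)^2. \tag{6}
$$

We must exclude a near cancellation of the squared modes at all sites. We do so in their tails, where the masses barely affect the frequencies. There Eq. (6) is the output of a linear system of dimension at most $3n$, driven by random transfer matrices. With high probability, each block of $O(n)$ sites determines at least half of the directions that the previous blocks left undetermined. A logarithmic number of blocks then determines the whole state (part II).

To pass to the dynamics, we take $X$ to be a small power of $1/g$ and $L\sim\ln^3X$, which allows $n\sim\ln X/\ln L$. In a segment obeying Eq. (5), both the energy current and the rate of change of a mode energy are total time derivatives, up to an error $g^{n/5}$ (part III). This holds as long as the local energy is moderate. Such segments act as barriers to energy flow, and the barriers in turn keep the local energy moderate (part IV).

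Theorem 1 applies directly to the thermalization time of Ref. [5]. There one sets $s(t)=\sum_kf_k\ln f_k$ with $f_k=NE_k/\sum_lE_l$, and $T_{\rm eq}$ is the time at which $s$ falls to $0.1N$.

**Corollary.** *Fix $K\ge1$ and $\epsilon>0$. Let $g$ be sufficiently small and $N\ge1/g$. With probability at least $1-2g^c$ over the masses, every initial state with $\sum_kE_k=N$, $\max_kE_k\le K$, and arbitrary phases satisfies $s(t)\ge s(0)-\epsilon N$ for $|t|\le T_g$. In particular, if $s(0)>(0.1+\epsilon)N$, then*

$$
\frac{\ln T_{\rm eq}}{\ln(1/g)}\ge c\,\frac{\ln(1/g)}{\ln\ln(1/g)}. \tag{7}
$$

For example, mode energies spread uniformly over $[0,2]$ give $s(0)/N\approx\ln2-1/2\approx0.19$. Equation (7) proves the growth of the exponent proposed in Ref. [5] and gives a lower bound on its rate. It also applies to $b=0.1$, $\delta m=0.05$, for which the $g^{-2}$ law was observed there. For any $b>0$ and $\delta m>0$, that law can describe only an intermediate range of $g$. Since $g_0$ may be very small, this does not conflict with the simulations.

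In conclusion, a disordered $\phi_4$ chain at positive energy density remembers its mode energies for a quasi-polynomial time, at any disorder strength and far from equilibrium. The result is a lower bound. It neither proves nor excludes the strict threshold for thermalization suggested in Ref. [5], and Basko's nonrigorous theory of weak chaos [12] predicts extremely slow but nonzero transport in a related chain. Because Theorem 2 is sharp, a substantially longer time would require a treatment of the quasi-resonances that do occur.

---

# Supplemental Material

The constants $C,c,\mu>0$ depend only on $b$ and $\delta m$, and $C,c$ may change from line to line. Distances on the ring are measured along the shorter arc.

The modes solve $\mathsf K\psi_k=\lambda_k\mathsf M\psi_k$, where $\mathsf K=-\Delta+b$, $\mathsf M={\rm diag}(m_j)$, and $\lambda_k=\omega_k^2$. All eigenvalues lie in $I=[b/(1+\delta m),(4+b)/(1-\delta m)]$. Completeness gives $\sum_km_j\psi_k(j)^2=1$.

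## I. Localization of the normal modes

The eigenvalue equation and its transfer matrix are

$$
\phi(j+1)+\phi(j-1)=a_j\phi(j),\qquad a_j=2+b-\lambda m_j,\qquad \mathsf T_j(\lambda)=\begin{pmatrix}a_j&-1\\1&0\end{pmatrix}. \tag{S1}
$$

Define $\Pi(x,y)=\sum_k|\psi_k(x)\psi_k(y)|$, which is at most $C$. The next lemma adapts standard arguments [13,14] to mass disorder.

**Lemma 1.** *On the ring, and on any segment with fixed ends,*

$$
\mathbb E\,\Pi(x,y)\le Ce^{-2\mu|x-y|}. \tag{S2}
$$

*Proof.* We use Furstenberg's theorem [15]. If the $a_j$ are bounded, independent, identically distributed, and nonconstant, then $r^{-1}\mathbb E\ln|\mathsf T_r\cdots\mathsf T_1v|$ tends to a positive limit, uniformly over unit vectors $v$.

Each point of $I$ thus has a neighborhood and an integer $r_0$ for which $\mathbb E\ln|\mathsf T_{r_0}\cdots\mathsf T_1v|\ge1$. Expanding the exponential gives $\mathbb E|\mathsf T_{r_0}\cdots\mathsf T_1v|^{-2\theta}\le1-\theta$ for all small $\theta>0$. We iterate this bound and cover $I$ by finitely many neighborhoods. For some $\theta\le1/4$ and all $\lambda\in I$,

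$$
\mathbb E|\mathsf T_r\cdots\mathsf T_1v|^{-2\theta}\le Ce^{-cr}. \tag{S3}
$$

Let $x<y$, and let $\phi\ne0$ solve Eq. (S1) and vanish at a given site to the right of $y$. Put $V_j=(\phi(j),\phi(j+1))$. Then $V_x=\mathsf T_{x+1}\cdots\mathsf T_yV_y$, and the direction of $V_y$ is independent of these matrices. Moreover,

$$
\left|\frac{\phi(y)}{\phi(x)}\right|\le\frac{|V_y|}{|V_x|}\left(1+\left|\frac{\phi(x+1)}{\phi(x)}\right|\right).
$$

The ratio $\phi(x)/\phi(x+1)=a_{x+1}-\phi(x+2)/\phi(x+1)$ has a bounded density given the other masses, so its inverse has a bounded moment of order $1/2$. The Cauchy-Schwarz inequality and Eq. (S3) give

$$
\mathbb E|\phi(y)/\phi(x)|^\theta\le Ce^{-c|x-y|}. \tag{S4}
$$

Now fix all masses except $m_x$. A given $\lambda$ can be an eigenvalue with $\psi(x)\ne0$ for at most one value of $m_x$, because two such eigenvectors satisfy $\lambda(m_x-m_x')\psi(x)\psi'(x)=0$. Almost surely, these eigenvalues therefore avoid the spectrum of the system with $x$ clamped. They are then simple, and $\psi(y)/\psi(x)=u_\lambda(y)$, where $u_\lambda$ is the unique solution of Eq. (S1) away from $x$ with $u_\lambda(x)=1$.

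Since $\partial\lambda_k/\partial m_x=-\lambda_k\psi_k(x)^2$, changing variables from $m_x$ to $\lambda$ gives

$$
\mathbb E\sum_k|\psi_k(x)|^{2-\theta}|\psi_k(y)|^\theta\le C\int_I\mathbb E|u_\lambda(y)|^\theta d\lambda\le Ce^{-c|x-y|}.
$$

The last step uses Eq. (S4). On a segment $u_\lambda(y)$ is one ratio of that form, and on the ring it is a sum of two, one for each direction. Finally, by the Cauchy-Schwarz inequality and completeness, $\Pi(x,y)^2\le C\sum_k|\psi_k(x)|^{2-\theta}|\psi_k(y)|^\theta$. ∎

## II. Multi-wave quasi-resonances

Fix $X,L,n$ as in Theorem 2. For large $X_0$ we have $n\le\ln X$, $L\le X$, and $C^n\le X$. The eigenvalues of a segment are simple and depend smoothly on the masses. Let $x_k$ be a site where $|\psi_k|$ is largest, so that $|\psi_k(x_k)|\ge cL^{-1/2}$.

**Lemma 2.** *With probability at least $1-CX^{-2}$, the following bounds hold for all $k$, all $y$, and all sets $\mathcal S$ of at most $n$ modes other than $k$:*

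$$
|\psi_k(y)|\le X^4e^{-\mu|y-x_k|}, \tag{S5}
$$

$$
\prod_{l\in\mathcal S}|\lambda_k-\lambda_l|\ge X^{-12}. \tag{S6}
$$

*Proof.* By Eq. (S2), $\sum_{x,y}\Pi(x,y)e^{\mu|x-y|}\le X^3$ except with probability $CX^{-2}$. This gives Eq. (S5).

For Eq. (S6) we use Corollary 2.4 of Ref. [16]. Let a symmetric $L\times L$ matrix have fixed off-diagonal entries and independent diagonal entries with densities at most $\rho$. For intervals $I_0\subset\dots\subset I_r$, the probability that each $I_j$ contains at least $j+1$ eigenvalues is at most $\prod_j(\rho L|I_j|)$.

Suppose that a product of $r\le n$ distances in Eq. (S6) is below $X^{-12}$. Round the distances up to powers of two, $t_1\le\dots\le t_r\le C$, and put $t_0=t_1$. Choose $\lambda$ within $t_1$ of $\lambda_k$ from a fixed grid of $C/t_1$ points of $I$. Then at least $j+1$ of the $\lambda_l$ lie within $2t_j$ of $\lambda$. By the min-max principle, $\mathsf K-\lambda\mathsf M$ has at least $j+1$ eigenvalues within $Ct_j$ of zero.

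For given $t_1,\dots,t_r$, this has probability at most

$$
\frac C{t_1}\prod_{j=0}^r(CLt_j)\le(CL)^{r+1}X^{-6}\prod_{j=1}^rt_j^{1/2}.
$$

Summing over the powers of two and over $r$ gives at most $X^{-2}$. ∎

We next show that squared solutions cannot cancel at *fixed* eigenvalues. Take distinct $\lambda_1,\dots,\lambda_r\in I$. A *state* is an $r$-tuple $S=(S_k)$ of real symmetric $2\times2$ matrices. Its evolution, signal, and norm are

$$
S_k(y+1)=\mathsf T_y(\lambda_k)S_k(y)\mathsf T_y(\lambda_k)^{\top},\qquad f(y)=\sum_k[S_k(y)]_{11},\qquad \|S\|^2=\sum_{j=0}^{r-1}\Big|\sum_k\lambda_k^jS_k\Big|^2, \tag{S7}
$$

where $|\cdot|$ is the Frobenius norm. The states form a Euclidean space of dimension $3r$. If $\phi_k$ solves Eq. (S1) at $\lambda_k$ and $S_k(y)=c_kvv^\top$ with $v=(\phi_k(y),\phi_k(y-1))^\top$, then $f(y)=\sum_kc_k\phi_k(y)^2$.

**Lemma 3.** *Let $J\ge2\log_2(6r)$ be an integer. With probability at least $1-e^{-rJ/4}$, all states satisfy*

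$$
\|S(1)\|\le C^{rJ}\max_{1\le y\le4rJ}|f(y)|. \tag{S8}
$$

*The constant $C$ does not depend on the $\lambda_k$ or on their spacings.*

*Proof. Step 1: norm bounds.* Let $\chi$ be analytic and bounded by one in a fixed complex neighborhood of a compact interval containing $\zeta_1,\dots,\zeta_r$. By Cauchy's estimate, its divided differences of order $j$ are at most $C^j$. Newton's interpolation formula then gives, for any numbers $s_k$,

$$
\Big|\sum_k\chi(\zeta_k)s_k\Big|\le C^r\max_{0\le j<r}\Big|\sum_k\zeta_k^js_k\Big|. \tag{S9}
$$

Divide the sites into $J$ blocks of length $4r$. For one block, let $\mathcal T$ map the incoming state to the outgoing state, and let $O$ map the incoming state to the $4r$ values of the signal. If all $|m_y|\le2$, the entries of the transfer matrix products are polynomials in $\lambda$ bounded by $C^r$ near $I$. Equation (S9) therefore gives $\|O\|,\|\mathcal T^{\pm1}\|\le C^r$. The same holds for transfer across part of a block.

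*Step 2: a reference block.* The map $O$ is polynomial in the masses, so we may evaluate it at unphysical values. Take $m_y^*=-1$ for $y\le2r$ and $m_y^*=-2$ for $y>2r$. The coefficient in Eq. (S1) is then $a=2+b+\lambda$ in the first half and $a'=2+b+2\lambda$ in the second. We claim that for this block

$$
\|S(1)\|\le C^r|OS(1)|. \tag{S10}
$$

Fix a small complex neighborhood $\mathcal U$ of $I$ whose closure lies in ${\rm Re}\,\lambda>0$. Call a quantity $s_k$, linear in $S_k$, *visible* if $|\sum_k\chi(\lambda_k)s_k|\le C^r|OS(1)|$ for all $\chi$ analytic and bounded by one on $\mathcal U$. Visibility is preserved by a bounded number of additions and multiplications by analytic functions of size $C^r$.

We write the entries of $S_k(y)$ as $\phi(y)^2$, $\phi(y)\phi(y-1)$, and $\phi(y-1)^2$. Linear identities among them hold for all states, because rank-one matrices span the symmetric ones.

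Put $\Delta_y=\phi(y+1)^2-\phi(y)^2$. In the first half, $\phi(y)$ is a combination of $z^{\pm y}$ with $z+1/z=a$. The run $\Delta_1,\dots,\Delta_{2r}$ therefore obeys

$$
\Delta_{y+1}+\Delta_{y-1}=(a^2-2)\Delta_y.
$$

For the two middle terms $y=r,r+1$ and for $j<r$, iteration gives $(a^2-2)^j\Delta_y=\sum_i\binom ji\Delta_{y-j+2i}$. Summed over $k$, the right side is at most $2^{j+1}|OS(1)|$.

The map $\lambda\mapsto\zeta=a^2-2$ is conformal on $\mathcal U$, so Eq. (S9) shows that these two terms are visible. The recurrence makes the whole run visible. The same argument, with $a'$, applies to $\Delta_{2r},\dots,\Delta_{4r-1}$.

At the junction, write $u=\phi(2r)$ and $w=\phi(2r+1)$. Then

$$
\Delta_{2r}=w^2-u^2,\qquad\frac{\Delta_{2r-1}+\Delta_{2r}}a=2uw-au^2,\qquad\frac{\Delta_{2r}+\Delta_{2r+1}}{a'}=a'w^2-2uw.
$$

Add the last two expressions and subtract $a'$ times the first. The result is $(a'-a)u^2=\lambda u^2$. Hence $u^2$, $w^2$, and $uw$ are all visible, and $\|S(2r+1)\|\le C^r|OS(1)|$. Transferring back proves Eq. (S10).

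*Step 3: a random block.* Fix a subspace $\mathcal N$ of dimension $d\ge1$. Let $G(m)$ be the product of the squared singular values of $O$ restricted to $\mathcal N$. This Gram determinant is a polynomial of degree at most $4d$ in each mass. By Eq. (S10), $G(m^*)\ge C^{-2rd}$.

Consider one mass, with the others fixed. Factoring $G$ over its complex roots $z$ and using Hölder's inequality gives

$$
\mathbb E\left|\frac{G(m^*)}{G(m)}\right|^{1/(8d)}\le\prod_z\left(\mathbb E\left|\frac{m^*-z}{m-z}\right|^{1/2}\right)^{1/(4d)}\le C,
$$

because $\mathbb E|m-z|^{-1/2}\le C$ uniformly in $z$. Applying this to the $4r$ masses in turn yields $\mathbb E\,G^{-1/(8d)}\le C^r$.

By Markov's inequality, with a larger $C$, we have $G\ge C^{-rd}$ with probability at least $1-e^{-2r}$. We then call the block a *success*. All singular values are at most $C^r$, so in a success at least $\lceil d/2\rceil$ of them are at least $C^{-r}$, after enlarging $C$ again.

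Let $\mathcal N'\subset\mathcal N$ be spanned by the $\lfloor d/2\rfloor$ lowest singular directions. Then ${\rm dist}(S,\mathcal N')\le C^r|OS|$ for $S\in\mathcal N$. Projecting an arbitrary state onto $\mathcal N$ gives

$$
{\rm dist}(\mathcal TS,\mathcal T\mathcal N')\le C^r\big[{\rm dist}(S,\mathcal N)+|OS|\big]. \tag{S11}
$$

If the block fails, we put $\mathcal N'=\mathcal N$, and Eq. (S11) still holds. If $d=0$, we also put $\mathcal N'=\mathcal N$ and count the block as a success.

*Step 4: many blocks.* Start with $\mathcal N$ equal to the whole space, and replace it by $\mathcal T\mathcal N'$ after each block. The subspace entering a block depends only on earlier masses. Each block thus fails with conditional probability at most $e^{-2r}$.

The probability of at least $J/2$ failures is at most $2^Je^{-rJ}\le e^{-rJ/4}$. Otherwise the dimension is halved at least $\log_2(6r)$ times, and the final subspace is zero. Iterating Eq. (S11) bounds the final state by $C^{rJ}\max|f|$. Transferring back proves Eq. (S8). ∎

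**Proof of Theorem 2.** A *window* is a set $W$ of $\ell=\lceil100\ln X\rceil$ consecutive sites. The spectrum of the segment with $W$ clamped is independent of the masses in $W$. Apply Lemma 3 in $W$ to any $r\le n$ distinct points of this spectrum, with $J=\lceil24r^{-1}\ln X\rceil$. This choice satisfies $J\ge24\ln L\ge2\log_2(6r)$ and $4rJ\le\ell$.

Each application fails with probability at most $X^{-6}$, and there are at most $L(L+1)^n\le X^3$ applications. Let $\mathcal G$ be the event that all of them succeed and that Lemma 2 holds. Then $\mathbb P(\mathcal G)\ge1-CX^{-2}$.

We first bound the gradient (6) on $\mathcal G$. Let $\nu$ have $r\le n$ nonzero entries. Below, $k$ and $l$ run over these modes. Put $\varrho=\lceil C_1\ln X\rceil$, with $C_1$ to be chosen.

Since $L\ge\ln^3X$, while $n(2\varrho+\ell)=O(\ln^2X)$, some window is at distance at least $\varrho$ from all the centers $x_k$. Slide it until its distance to the nearest center is exactly $\varrho$.

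By Eq. (S5), setting $\psi_k$ to zero on $W$ gives an approximate eigenvector of the clamped segment. That segment therefore has an eigenvalue $\lambda_k'$ with

$$
|\lambda_k'-\lambda_k|\le CX^4e^{-\mu\varrho}.
$$

For large $C_1$, Eq. (S6) shows that the $\lambda_k'$ are distinct and that $\prod_{l\ne k}|\lambda_k'-\lambda_l'|\ge X^{-13}$.

Let $v_k$ consist of the values of $\psi_k$ at the first site of $W$ and at the preceding site. Let $\phi_k$ solve Eq. (S1) at $\lambda_k'$ with the same initial data. Put $c_k=\nu_k\omega_k/2$ and $S_k=c_kv_kv_k^\top$. Lagrange interpolation gives

$$
|S_k|\prod_{l\ne k}|\lambda_k'-\lambda_l'|=\Big|\sum_iS_i\prod_{l\ne k}(\lambda_i'-\lambda_l')\Big|\le C^r\|S\|.
$$

Together with Eq. (S8), this yields

$$
\max_{y\in W}\Big|\sum_kc_k\phi_k(y)^2\Big|\ge X^{-C_2}\max_k|c_k||v_k|^2,
$$

where $C_2$ is independent of $C_1$.

Comparing transfer matrices across $W$ gives $|\psi_k(y)^2-\phi_k(y)^2|\le C^\ell|\lambda_k-\lambda_k'||v_k|^2$. We fix $C_1$ so large that replacing $\phi_k$ by $\psi_k$ costs at most half of the lower bound. For the nearest center, $|v_k|\ge C^{-\varrho-\ell}|\psi_k(x_k)|\ge X^{-C}$. Also $|c_k|\ge c$. Hence on $\mathcal G$ every allowed $\nu$ satisfies

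$$
\max_y\left|\frac{\partial(\nu\cdot\omega)}{\partial m_y}\right|\ge\eta,\qquad\eta=X^{-C_3}. \tag{S12}
$$

Now fix $\nu$, $y$, and all masses except $m_y$. Let $\mathcal A$ be the set of values of $m_y$ for which $|\nu\cdot\omega|\le\Omega$, the derivative in Eq. (S12) has modulus at least $\eta$, and all eigenvalue spacings are at least $X^{-12}$.

The matrix $\mathsf M^{-1/2}\mathsf K\mathsf M^{-1/2}$ has bounded first and second derivatives in $m_y$. Within $cX^{-12}$ of $\mathcal A$, second-order perturbation theory therefore gives $|\partial_{m_y}^2(\nu\cdot\omega)|\le CnX^{12}$.

Divide the range of $m_y$ into intervals of length $c\eta/(nX^{12})$. On an interval that meets $\mathcal A$, the first derivative has modulus at least $\eta/2$. Such an interval contains a part of $\mathcal A$ of length at most $4\Omega/\eta$. Thus $|\mathcal A|\le CnX^{12}\Omega/\eta^2$.

There are at most $L(2L+1)^n\le X^3$ pairs $(y,\nu)$. Taking $\Omega=X^{-C}$ with $C$ large makes their total probability at most $X^{-2}$. Equations (5) and (S5) therefore hold together with probability at least $1-1/X$. ∎

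## III. Energy exchange in a nonresonant segment

For a small constant $\alpha>0$, set

$$
X=g^{-\alpha},\qquad L_0=\lceil\ln^3X\rceil,\qquad L=2L_0+1,\qquad n=\left\lfloor\frac{\ln X}{\ln L}\right\rfloor,\qquad T=g^{-n/5}.
$$

As $g\to0$,

$$
\ln T\sim\frac\alpha{15}\frac{\ln^2(1/g)}{\ln\ln(1/g)}=o(L_0).
$$

From now on $g$ is sufficiently small, given $\alpha$.

The *box* at $x$ consists of the sites within distance $L_0$ of $x$. It is *nonresonant* if its fixed-end modes obey Eqs. (5) and (S5). Let $\mathcal E_x$ be the sum of $h_j$ over the box and its two neighboring sites.

The expansion below, including the use of time reversal, follows Refs. [7,17]. Theorem 2 lets us carry it to an order that grows as $g\to0$.

**Lemma 4.** *There is $C_0\ge10$ such that the following holds with $\alpha=1/(20C_0)$. Let the box at $x$ be nonresonant, and let $F=\sum_{i,j}A_{ij}p_iq_j^d$, where $d=1$ or $3$, the sum runs over the box, and $|A_{ij}|\le X^3e^{-\mu(|i-x|+|j-x|)}$. If $t\le T$ and $\mathcal E_x\le g^{-1/4}$ throughout $[0,t]$, then*

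$$
\left|\int_0^tF\,dt'\right|\le X^{C_0}\Big[\mathcal E_x(0)^{(d+1)/2}+\mathcal E_x(t)^{(d+1)/2}\Big]+1. \tag{S13}
$$

*Proof.* In this proof $\psi_k,P_k,Q_k$ refer to the modes of the box. The variables $z_k^\pm=P_k\pm i\omega_kQ_k$ satisfy $|z_k^\pm|\le C\mathcal E_x^{1/2}$. Under the dynamics of the full ring,

$$
\dot z_k^\pm=\pm i\omega_kz_k^\pm-g\sum_j\psi_k(j)q_j^3+\sum_{\sigma=\pm1}\psi_k(x+\sigma L_0)\,q_{x+\sigma(L_0+1)}.
$$

Accordingly, write $d/dt=\mathcal L_0+g\mathcal L_1+\mathcal L_\partial$ on polynomials in the $z_k^\pm$.

The operator $\mathcal L_0$ multiplies a monomial by $i\nu\cdot\omega$, where $\nu_k$ is the power of $z_k^+$ minus that of $z_k^-$. Time reversal, $p\to-p$, sends $\nu$ to $-\nu$. Monomials with $\nu=0$ are products of mode energies and are even under it. An odd polynomial therefore contains no such monomials.

By Eq. (5), $\mathcal L_0^{-1}$ is defined on odd polynomials of degree at most $n$, and it maps them to even ones. The operator $\mathcal L_1$ maps even polynomials to odd ones and raises the degree by two. Since $F$ is odd, we can set

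$$
U_0=\mathcal L_0^{-1}F,\qquad U_{r+1}=-\mathcal L_0^{-1}\mathcal L_1U_r,\qquad U=\sum_{r=0}^{r_*}g^rU_r,\qquad r_*=\lfloor n/2\rfloor-2.
$$

Here $U_r$ is homogeneous of degree $d+1+2r\le n$. The sum telescopes:

$$
\dot U=F+g^{r_*+1}\mathcal L_1U_{r_*}+\mathcal L_\partial U. \tag{S14}
$$

Define the norm of a polynomial as the sum of the moduli of its coefficients, each weighted by $\exp(\mu\max_k|x_k-x|)$. The maximum runs over the modes in the monomial. Equation (S5) gives $\|F\|\le X^C$, and Eq. (5) gives $\|\mathcal L_0^{-1}\|\le X^C$.

The operator $\mathcal L_1$ replaces one factor $z_k^\pm$ by at most $8L^4$ cubic terms. By Eq. (S5), a term with modes $k_1,k_2,k_3$ has a coefficient of modulus at most $CX^{16}\exp(-\mu\max_i|x_{k_i}-x_k|)$. The exponential compensates for any increase in the weight. Hence $\|\mathcal L_1\|\le X^C$ in degrees up to $n$.

We can therefore choose $C_0$, independently of $\alpha$, so that

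$$
|U_r|\le\tfrac12X^{C_0(r+1)}\mathcal E_x^{(d+1)/2+r},\qquad|\mathcal L_1U_r|\le X^{C_0(r+2)}\mathcal E_x^{(d+3)/2+r}.
$$

These bounds hold even when every monomial is replaced by its modulus and multiplied by its weight. Since $X^{C_0}=g^{-1/20}$, we have $gX^{C_0}\mathcal E_x\le g^{1/2}$. It follows that

$$
|U|\le X^{C_0}\mathcal E_x^{(d+1)/2},\qquad g^{r_*+1}|\mathcal L_1U_{r_*}|\le g^{n/4-2}.
$$

Finally, $|\psi_k(x\pm L_0)|\le X^4e^{-\mu L_0}e^{\mu|x_k-x|}$. The weight absorbs the last factor, so $|\mathcal L_\partial U|\le g^{-1}e^{-\mu L_0}$. The two error terms in Eq. (S14) thus sum to less than $1/T$. Integration proves Eq. (S13). ∎

## IV. Confinement of energy and the thermalization time

The local conservation law is $\dot h_j=\mathcal J_{j-1}-\mathcal J_j$, with

$$
\mathcal J_j=-(q_{j+1}-q_j)\frac{p_{j+1}}{m_{j+1}},\qquad|\mathcal J_j|\le C(h_j+h_{j+1}).
$$

For positive weights with $|\ln w_{j+1}-\ln w_j|\le\kappa\le1$, it follows that

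$$
\left|\frac d{dt}\sum_jw_jh_j\right|\le C\kappa\sum_jw_jh_j. \tag{S15}
$$

Lemma 4 applies to $\mathcal J_x$ with $d=1$, so nonresonant boxes act as barriers. Barriers were used for finite wave packets in Refs. [8,9,18]. At positive energy density, we must also prevent energy from accumulating and destroying them.

Put $D=\lceil g^{-1/10}\rceil$, $R=T^2$, and $B=DX^2\le g^{-1/8}$. Call a site $x$ *regular* if the following conditions hold.

- **(a)** The box at $x$ is nonresonant, and the modes of the ring satisfy $\sum_y\Pi(x,y)e^{\mu|x-y|}\le X$.
- **(b)** Every arc of $D$ sites within distance $R$ of $x$ contains at least $D/(4L)$ disjoint nonresonant boxes, each taken with its two neighboring sites.
- **(c)** Initially, $h_j\le X$ for $|j-x|\le R$, and $\sum_je^{-|j-x|/R}h_j\le R^2$.

Condition (a) fails with probability at most $C/X$, by Theorem 2 and Lemma 1.

For (b), an arc contains at least $D/(2L)$ disjoint boxes with their neighbors. Independently, each fails to be nonresonant with probability at most $1/X$. The probability that at least half fail is at most $e^{-D/L}$. Hence (b) fails with probability at most $(2R+1)e^{-D/L}\le1/X$.

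By Markov's inequality, with probability at least $1-CX^{-1/2}$, conditions (a) and (b) fail on at most $NX^{-1/2}$ sites. This event concerns only the masses.

For (c), write $\|h\|_p=(N^{-1}\sum_j|h_j|^p)^{1/p}$. Splitting the sites at $h_j=[2\ln(1/g)]^5$ shows that every admissible state has

$$
\|h\|_4\le C\ln^5(1/g). \tag{S16}
$$

The first part of (c) fails on at most $(2R+1)Ng^{-1}e^{-X^{1/5}}$ sites. The second fails on at most $CH/R$ sites, as one sees by summing it over $x$. Both numbers are below $N/X$. On the event above, the set $\mathcal B$ of irregular sites therefore satisfies

$$
|\mathcal B|\le2NX^{-1/2} \tag{S17}
$$

for every admissible state.

**Lemma 5.** *If $x$ is regular and $0\le t\le T$, then $\mathcal E_x(t)\le B$, and for all $j$,*

$$
h_j(t)\le CR^2e^{|j-x|/R}. \tag{S18}
$$

*Proof.* Equation (S18) follows from (c) and Eq. (S15) with $w_j=e^{-|j-x|/R}$.

Let $W_j=\sum_{|i-j|\le D}h_i$ and $R_\tau=R-(5\tau+1)D$. We prove by induction on the integer $\tau\le\lceil T\rceil$ that

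$$
W_j(t)\le B\qquad\text{for }|j-x|\le R_\tau,\quad0\le t\le\min(\tau,T).
$$

The case $\tau=0$ follows from (c). Assume the claim for some $\tau<T$. Take $|j-x|\le R_{\tau+1}$ and $t\le\min(\tau+1,T)$.

Up to time $\tau$, the energy within distance $4D$ of $j$ is at most $4B$. Apply Eq. (S15) for one more unit of time, with $w_i=\exp[-\max(0,|i-j|-2D)]$. By Eq. (S18), sites beyond distance $4D$ contribute at most $CR^2e^{-D}\le1$. Throughout $[0,t]$, the energy within distance $2D$ of $j$ is therefore at most $CB\le g^{-1/4}$.

We now improve $CB$ to $B$. On each side of $j$, consider the arc at distances $D+1,\dots,2D$. By (b), it contains at least $D/(4L)$ disjoint nonresonant boxes. One of them has $\mathcal E(0)+\mathcal E(t)\le CBL/D$. Choose such a box on each side.

The arc between the centers of these two boxes contains all sites counted in $W_j$. Its initial energy is at most $(4D+1)X$. Applying Lemma 4 to the currents at its two ends gives

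$$
W_j(t)\le(4D+1)X+CX^{C_0}\frac LD\,B+2\le B,
$$

since $X^{C_0}L/D\le g^{1/20}L\to0$. This completes the induction. Finally, $R_{\lceil T\rceil}\ge0$ and $\mathcal E_x\le W_x$. ∎

**Proof of Theorem 1.** By time reversal it suffices to treat $0\le t\le T$. The modes of the ring obey $\dot E_k=-gP_k\sum_j\psi_k(j)q_j^3$. For a regular site $x$ and any signs $\sigma_k$,

$$
\frac d{dt}\sum_k\sigma_km_x\psi_k(x)^2E_k=-g\sum_{i,j}A_{ij}p_iq_j^3,\qquad A_{ij}=m_x\sum_k\sigma_k\psi_k(x)^2\psi_k(i)\psi_k(j).
$$

By (a), $|A_{ij}|\le m_x\Pi(x,i)\Pi(x,j)\le X^3e^{-\mu(|i-x|+|j-x|)}$.

By Eq. (S18), terms with $i$ or $j$ outside the box contribute at most $CX^3R^4e^{-\mu L_0/2}\le1/T$ to the double sum. Lemmas 4 and 5 control the remaining terms. Choosing $\sigma_k$ to be the sign of $E_k(t)-E_k(0)$, we obtain

$$
\sum_km_x\psi_k(x)^2|E_k(t)-E_k(0)|\le g\,(2X^{C_0}B^2+2)\le g^{1/2}. \tag{S19}
$$

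To treat the irregular sites, put $\rho_x=\sum_km_x\psi_k(x)^2E_k$. Then $\sum_x\rho_x=H-\frac g4\sum_jq_j^4$. Conservation of $H$ and Eq. (S19) give

$$
\sum_{x\in\mathcal B}\rho_x(t)\le\sum_{x\in\mathcal B}\rho_x(0)+\frac g4\sum_jq_j(0)^4+Ng^{1/2}.
$$

For $x\in\mathcal B$, the left side of Eq. (S19) is at most $\rho_x(t)+\rho_x(0)$. Summing over all $x$ yields

$$
\frac1N\sum_k|E_k(t)-E_k(0)|\le2g^{1/2}+Cg\|h(0)\|_2^2+2\Big(\frac{|\mathcal B|}N\Big)^{1/2}\|\rho(0)\|_2. \tag{S20}
$$

Equation (2) gives $\rho_x^{1/2}\le C\sum_j\Pi(x,j)h_j^{1/2}$. By the Minkowski and Hölder inequalities,

$$
\|\rho\|_2\le CY^2\|h\|_4,\qquad Y=\sum_{r\in\mathbb Z_N}\|\Pi(\cdot,\cdot+r)\|_8.
$$

Lemma 1 and $\Pi\le C$ imply $\mathbb EY\le C$. Thus $Y\le X^{1/10}$ except with probability $CX^{-1/10}$.

With Eqs. (S16) and (S17), the right side of Eq. (S20) is at most $CX^{-1/20}\ln^5(1/g)$. Theorem 1 follows with $c=\alpha/30$. ∎

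**Proof of the Corollary.** We first check admissibility. Put $\Gamma_j=\sum_k|\psi_k(j)|$. Inserting $\sum_ym_y\psi_k(y)^2=1$ gives $\Gamma_j\le C\sum_y\Pi(j,y)$. For $r\ge1$, the terms with $|y-j|\le r$ contribute at most $Cr$, so Lemma 1 gives $\mathbb P(\Gamma_j>Cr)\le Ce^{-2\mu r}$.

All states with $E_k\le K$ satisfy $h_j\le C_K(1+\Gamma_j^4+\Gamma_{j+1}^4)$. The supremum of $\exp(h_j^{1/5})$ over these states therefore has bounded mean. By Markov's inequality, they are all admissible except with probability $O(g)$.

Now let $\eta=g^c$. Theorem 1 gives $\sum_k|f_k(t)-f_k(0)|\le2\eta N$. Use the inequality $f\ln f\ge uf+f-e^u$ with $f=f_k(t)$ and $u=\ln[f_k(0)+\eta]$. For small $g$ we have $|u|\le\ln(1/\eta)$. Summing over $k$ gives

$$
s(t)\ge s(0)-N\eta\,[1+2\ln(1/\eta)],
$$

which proves the claim. ∎

**Random pinning.** Suppose instead that $m_j=1$ and that the pinning constants $b_j$ are independent and identically distributed, with a bounded density supported in a compact subset of $(0,\infty)$. Let $I$ be the corresponding interval containing all spectra. Then $a_j=2+b_j-\lambda$ and $\partial\lambda_k/\partial b_y=\psi_k(y)^2$.

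In Step 2 of Lemma 3, use the reference values $b_y^*=\max I+1$ and $\max I+2$, for which $a'-a=1$. In the proof of Theorem 2, use $c_k=\nu_k/(2\omega_k)$. The rest of the argument is unchanged, so both theorems and the Corollary also hold for the model of Ref. [7] on a ring.
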